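\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\B}{\mathscr B}
\newcommand{\C}{\mathscr C}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pp}{\partial}
\newcommand{\nn}{\nabla}
\newcommand{\vv}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}

\title{\bf Local Harnack and Gradient Inequalities for Pointwise Curvature Lower Bound via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnaudon, Thalmaier and Wang characterized a pointwise curvature lower bound, together with convexity of the boundary, by local Harnack and gradient inequalities for the diffusion semigroup. We give a short proof in which one application of the maximum principle replaces coupling and change of measure, and a quadratic barrier replaces local time estimates. The original statement needs two corrections, which we make and show by examples to be necessary.
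\end{abstract}

\noindent AMS subject Classification: 58J65, 58J35, 35B50.\\
Keywords: Log-Harnack inequality, maximum principle, curvature, convex boundary.

\section{Introduction}

Throughout, $M$ is a complete connected Riemannian manifold of dimension $d$ with distance $\rho$. Its boundary $\pp M$, which may be empty, has inward unit normal $N$, and is called convex if $\II(w,w):=-\la\nn_wN,w\ra\ge0$ on $T\pp M$. Given a $C^1$ vector field $Z$, we write $X_t$ for the (reflecting) diffusion with generator $L=\Delta+Z$, $\zeta$ for its life time, and
$$P_tf(x)=\E^x\big[f(X_t)1_{\{t<\zeta\}}\big],\qquad f\in\B_b(M).$$
For $K\in C(M)$ we study the condition
\begin{equation}\label{C}
\Ric_Z(w,w):=\Ric(w,w)-\la\nn_wZ,w\ra\ge-K(x)|w|^2,\qquad x\in M,\ w\in T_xM.
\end{equation}

The local quantities are those of \cite{ATW}. For a bounded open domain $D\subset M$, put $D_r=\{\rho(\cdot,D)\le r\}$ and $K(D)=\sup_DK$, and likewise $K(D_r)$. The class $\C_D$ consists of all $\phi\in C^2(\bar D)$ with $\phi>0$ on $D$, $\phi=0$ on $\pp D\setminus\pp M$ and $N\phi\ge0$ on $\bar D\cap\pp M$. For such $\phi$, let $c_D(\phi)=\sup_D\{5|\nn\phi|^2-\phi L\phi\}$ and
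\begin{equation}\label{H}
\begin{split}
H_k(T,x)&=\frac{k}{1-\e^{-2kT}}+\lambda\,\frac{c_D(\phi)^2(\e^{2kT}-1)}{2k\,\phi(x)^4},\\
\lambda&=\lambda(k,T)=\max\Big\{1,\frac2{1+2\e^{2kT}}\Big\},
\end{split}
\end{equation}
where $k\in\R$, $T>0$, $x\in D$, and the case $k=0$ is understood by continuity. Note that $\lambda<2$ always, and that $\lambda=1$ whenever $\e^{2kT}\ge1/2$, in particular for $k\ge0$.

\begin{thm}\label{T}
For $K\in C(M)$, the assertions below are equivalent. In $(2)$--$(4)$, $D$ ranges over all bounded open domains, $\phi$ over $\C_D$, and $T$ over $(0,\infty)$.
\begin{enumerate}
\item[$(1)$] Condition \eqref{C} holds, and $\pp M$ is convex or empty.
\item[$(2)$] For $x\in M$, $y\in D$ and strictly positive $f\in\B_b(M)$,
$$P_T\log f(y)\le\log\big(P_Tf(x)+1-P_T1(x)\big)+\frac{\rho(x,y)^2}2H_{K(D_{\rho(x,y)})}(T,y).$$
\item[$(3)$] For $x\in D$ and $f\in\B_b(M)$,
$$|\nn P_Tf|^2(x)\le H_{K(D)}(T,x)\big\{P_Tf^2-(P_Tf)^2\big\}(x).$$
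\end{enumerate}
When $P_T1=1$, the following may be added to the list.
\begin{enumerate}
\item[$(4)$] If $x,y$ are joined by a minimal geodesic $\ell\subset D$ and $\bar H=\sup_\ell H_{K(D)}(T,\cdot)$, then for $f\in\B_b(M)$,
$$P_Tf(y)\le P_Tf(x)+\rho(x,y)\sqrt{\bar H\,P_Tf^2(y)}+\frac{\rho(x,y)^2}4\bar H\,\|f^-\|_\infty.$$
\end{enumerate}
\end{thm}

\paragraph{Remark} (i) This is \cite[Theorem 1.1]{ATW} with two corrections (we refer to the arXiv version). First, that theorem is stated with $\lambda\equiv1$, although the entropy computation in its proof gives $\lambda=2$. Theorem \ref{T} has the stated constant whenever $\e^{2kT}\ge1/2$, and improves on $\lambda=2$ in all cases. Second, (4) is stated there only for $f\ge0$, when our last term vanishes, but the proof of its converse uses the signed function $f-P_Tf(x)$. Proposition \ref{P} below shows that neither correction can be dropped.

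(ii) The only earlier proof we know is that of \cite{ATW}. It obtains (2) from a coupling with singular drift, the Girsanov theorem, a uniform integrability argument and a boundary estimate from \cite{TW}, after a reduction to empty cut locus. It obtains convexity from exit time estimates and the asymptotics of the local time, following \cite{WDM}. None of these is needed here. Instead, (2) holds because $H_k$ is a supersolution of
$$\pp_tH=LH+2kH-2H^2$$
which blows up at $t=0$ and at the edge of $D$. Curvature and convexity are both recovered from a single lemma on test functions.

(iii) Two-point maximum principles are a known counterpart of coupling, see \cite{AC,PP}. They were used in \cite{AHS,JL} for Harnack inequalities of Li--Yau type, and these are the closest arguments to ours that we know. Upper supports at the cut locus go back to \cite{Ca}, and blow-up barriers to Keller and Osserman \cite{Os}. The weight $\rho^2/\phi^4$ is taken from \cite{ATW}, and the interpolation leading to (4) from \cite{WN}. The Taylor expansions giving (3) and the interior curvature bound follow the usual pattern, as in \cite{ATW,W10}.

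\begin{prp}\label{P}
\begin{enumerate}
\item[{\rm(a)}] There is a non-explosive diffusion on the flat plane for which $(1)$ holds, but $(2)$ and $(3)$ fail if $\lambda$ is replaced by $1$.
\item[{\rm(b)}] On the unit circle, with $Z=0$ and $K$ a negative constant close to $0$, assertion $(1)$ fails, but the inequality in $(4)$ holds for all $f\ge0$, even with $\lambda$ replaced by $1$.
\end{enumerate}
\end{prp}

Theorem \ref{T} is proved in Section 2. Proposition \ref{P} plays no part in that proof and is left to Section 3.

\section{Proof of Theorem \ref{T}}

We use two standard properties of $P_t$, see e.g.\ \cite[Chapters 2, 3]{WB}. First, for $f\in\B_b(M)$ the function $P_tf(x)$ is $C^{1,2}$ on $(0,\infty)\times M$, with $\pp_tP_tf=LP_tf$ and $NP_tf=0$. Second, Dynkin's formula
\begin{equation}\label{Dy}
P_tg\le g+\int_0^tP_sLg\dd s,\qquad g\in C_0^2(M),\ Ng\le0,
\end{equation}
holds, with equality if $Ng=0$. By \emph{adapted coordinates} $z$ at $x$ we mean normal coordinates if $x\notin\pp M$, and boundary normal coordinates with $z_d=\rho(\cdot,\pp M)$ if $x\in\pp M$. In both cases $z(x)=0$ and the metric is Euclidean at $x$.

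We begin with the equivalence of (3) and (4). Assume (3), write $\rho=\rho(x,y)$, and parametrize $\ell$ from $x$ to $y$ as $(\gamma_s)_{s\in[0,1]}$ with constant speed. For $\beta>0$ let $\theta=(\|f^-\|_\infty+1/\beta)^{-1}$ and $f_s=f/(1+\theta sf)$. The denominator is at least $\theta/\beta$, so $f_1\ge f-\beta f^2$. Since $\pp_sf_s=-\theta f_s^2$,
$$\frac{\mathrm d}{\mathrm ds}\big\{P_Tf_s(\gamma_s)\big\}\le-\theta P_Tf_s^2(\gamma_s)+\rho\sqrt{\bar HP_Tf_s^2(\gamma_s)}\le\frac{\rho^2\bar H}{4\theta}.$$
Integration gives $P_Tf(y)\le P_Tf(x)+\beta P_Tf^2(y)+\frac14\rho^2\bar H(\beta^{-1}+\|f^-\|_\infty)$, and (4) follows by optimizing $\beta$. Conversely, letting $y\to x$ in (4) gives $|\nn P_Tf|^2\le H_{K(D)}(T,\cdot)P_Tf^2$ on $D\setminus\pp M$, hence on $D$ by continuity. If $P_T1=1$, we apply this to $f-P_Tf(x)$ and get (3).

It remains to prove the cycle $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$.

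\subsection{Proof of (1) implying (2)}

We may assume that $\phi=0$ on $\bar D\setminus D$. Indeed, if $\phi$ is positive at a point of $\bar D\cap\pp M$, then the interior of a small half-ball around it meets $D$ and misses $\pp D$, so lies in $D$. Thus $\{\phi>0\}$ is open and can replace $D$ without changing any constant. Replacing $f$ by $f+\delta$ and letting $\delta\downarrow0$ at the end, we may also assume $\inf f>0$.

Fix $T>0$, $x_0\in M$ and $y_0\in D$. Take $r>r_0:=\rho(x_0,y_0)$ and $c>|c_D(\phi)|$, and put $k=K(D_r)$, $\lambda=\lambda(k,T)$,
$$A(t,y)=\frac k{1-\e^{-2kt}}+\lambda\,\frac{c^2(\e^{2kt}-1)}{2k\,\phi(y)^4},\qquad(t,y)\in(0,T]\times D.$$
Then $A>\max\{k,0\}$, $NA\le0$, and the sublevel sets of $A$ are compact in $(0,T]\times D$. It suffices to prove (2) at $(x_0,y_0)$ with the constant $A(T,y_0)$, since we can then let $r\downarrow r_0$ and $c\downarrow|c_D(\phi)|$. We use the following facts, which are checked in Lemmas \ref{L1} and \ref{L2} below.
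\begin{enumerate}
\item[(i)] $\pp_tA\ge LA+2kA-2A^2$.
\item[(ii)] $\rho(\exp_x(\sigma N),y)\le\rho(x,y)+o(\sigma)$ as $\sigma\downarrow0$, for $x\in\pp M$ and $y\ne x$.
\item[(iii)] Any two interior points are joined by a minimal geodesic avoiding $\pp M$.
\end{enumerate}

Choose $h\in C_0^\infty(M)$ with $Nh>0$ on $\pp M\cap D_r$. For a large constant $C$, the function $g=C(1+t)-h$ satisfies $g>0$ and $\pp_tg>Lg$. For $\vv>0$ define
$$u=P_{t+\vv}\log f-\vv g,\qquad v=\log\big(P_{t+\vv}f+1-P_{t+\vv}1+\vv g\big).$$
By Jensen's inequality and the heat equation, on $[0,T]\times D_r$ we have
\begin{equation}\label{uv}
u<v,\qquad\pp_tu<Lu,\qquad\pp_tv>Lv+|\nn v|^2,\qquad Nu>0>Nv.
\end{equation}
Let $\chi(s)=((s-r_0)^+)^3/(r-s)$ for $s\in[0,r)$, and consider
$$F(t,x,y)=u(t,y)-v(t,x)-\tfrac12A(t,y)\rho(x,y)^2-\chi(\rho(x,y))$$
for $0<t\le T$, $y\in D$ and $\rho(x,y)<r$. We claim that $F<0$. Evaluating at $(T,x_0,y_0)$ and letting $\vv\downarrow0$ then gives the desired inequality.

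Suppose that $\{F\ge0\}$ is not empty. As $u<v$ on the compact set $[0,T]\times D_r$, the distance $\rho(x,y)$ is bounded away from $0$ on $\{F\ge0\}$. Hence $A$ and $\chi$ are bounded there, and the set is compact. So $F$ attains its maximum at some $(t,x,y)$ with $\rho:=\rho(x,y)>0$. Neither $x$ nor $y$ lies on $\pp M$: by (ii), $NA\le0$ and $Nu>0>Nv$, moving such a point in the direction $N$ would increase $F$.

Let $\gamma:[0,\rho]\to D_r\setminus\pp M$ be a unit speed minimal geodesic from $x$ to $y$, given by (iii). For a smooth vector field $V$ along $\gamma$, let $x_\sigma,y_\sigma$ be the endpoints and $l(\sigma)$ the length of the curve $\exp_\gamma(\sigma V)$. Since $\rho(x_\sigma,y_\sigma)\le l(\sigma)$, the $C^2$ function
$$G(\sigma)=u(t,y_\sigma)-v(t,x_\sigma)-\tfrac12A(t,y_\sigma)l(\sigma)^2-\chi(l(\sigma))$$
has a local maximum at $0$. This is so whether or not $y$ is in the cut locus of $x$. From now on $u$ and $A$ are evaluated at $(t,y)$, and $v$ at $(t,x)$. Put $p=A\rho+\chi'(\rho)$. As $l'(0)=\la V,\dot\gamma\ra|_0^\rho$, the equation $G'(0)=0$ for all $V$ says that
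\begin{equation}\label{first}
\nn v=p\,\dot\gamma(0),\qquad\nn u-\tfrac12\rho^2\nn A=p\,\dot\gamma(\rho).
\end{equation}
Now let $V$ run through a parallel orthonormal frame containing $\dot\gamma$. Then each $l'(0)$ vanishes, and by the second variation formula the $l''(0)$ add up to $-\int_0^\rho\Ric(\dot\gamma,\dot\gamma)\dd s$. Summing the inequalities $G''(0)\le0$, we get
$$\Delta u-\tfrac12\rho^2\Delta A-\Delta v\le-p\int_0^\rho\Ric(\dot\gamma,\dot\gamma)\dd s.$$
By \eqref{first}, $Zu-\frac12\rho^2ZA-Zv=p\int_0^\rho\la\nn_{\dot\gamma}Z,\dot\gamma\ra\dd s$. Adding the two and using \eqref{C},
$$Lu-\tfrac12\rho^2LA-Lv\le k\rho p.$$
Finally $\pp_tF\ge0$, so \eqref{uv} and \eqref{first} give $\frac12\rho^2\pp_tA<Lu-Lv-p^2$. Therefore
$$\tfrac12\rho^2(\pp_tA-LA)<k\rho p-p^2\le\rho^2(kA-A^2),$$
where the last step holds because $p\ge A\rho\ge k\rho/2$. This contradicts (i) and proves the claim.

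\begin{lem}\label{L1}
Assertion {\rm(i)} holds.
\end{lem}
\begin{proof}
Write $A=a+bq^2$ with $a=k/(1-\e^{-2kt})$, $b=\lambda(\e^{2kt}-1)/(2k)$ and $q=c/\phi^2$. Then $a'=2ka-2a^2$, $b'=2kb+\lambda$, $2ab=\lambda\e^{2kt}$ and
$$L(q^2)=4c^2\phi^{-6}\big(5|\nn\phi|^2-\phi L\phi\big)\le4q^3.$$
Hence
$$\pp_tA-LA-2kA+2A^2\ge q^2\big\{2(bq-1)^2+\lambda(1+2\e^{2kt})-2\big\}.$$
By the definition of $\lambda$, we have $\lambda(1+2\e^{2kt})\ge2$ for $t\le T$.
\end{proof}

The remaining two facts are classical (for (iii), cf.\ \cite{BGS}). We include a proof for completeness.

\begin{lem}\label{L2}
Assertions {\rm(ii)} and {\rm(iii)} hold.
\end{lem}
\begin{proof}
Let $\gamma$ be a unit speed shortest path from $x$ to $y$, which exists by completeness.

(ii) In adapted coordinates at $x$, we have $\rho(z,z')=(1+o(1))|z-z'|$ as $z,z'\to0$. For fixed $n$, the point $\gamma(n\sigma)$ has $z_d\ge0$ and $|z|=n\sigma+o(\sigma)$. So its distance to $\exp_x(\sigma N)=(0,\dots,0,\sigma)$ is at most $\sigma\sqrt{n^2+1}+o(\sigma)$, and
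$$\rho(\exp_x(\sigma N),y)\le\rho(x,y)+\big(\sqrt{n^2+1}-n\big)\sigma+o(\sigma).$$
Since $n$ is arbitrary, (ii) follows.

(iii) Suppose that $\gamma$ first meets $\pp M$ at time $s_0$, at a point $m$. It is a geodesic up to that time. In adapted coordinates at $m$, convexity gives $\Hess z_d\le0$ on $\pp M$, so $\Hess z_d\le Cz_d$ near $m$. Just before $s_0$, the function $\eta=z_d\circ\gamma$ thus satisfies $\eta>0$ and $\eta''\le C\eta$, while $\eta(s_0)=0$. By Gronwall's lemma, $\eta'(s_0)<0$. The first variation formula gives $\rho(x,\exp_m(\sigma N))\le\rho(x,m)+\eta'(s_0)\sigma+o(\sigma)$. Together with (ii) at $m$, this produces a path from $x$ to $y$ shorter than $\gamma$, which is impossible.
\end{proof}

\subsection{Proof of (2) implying (3)}

Let $x\in D$, $H=H_{K(D)}(T,x)$ and $w=\nn P_Tf(x)/H$. If $x\in\pp M$, then $w$ is tangent to $\pp M$. So in any case there is a smooth curve $y_s$ in $D$ starting at $x$ with velocity $w$. Apply (2) to $\e^{sf}$ and the points $x,y_s$. As $s\downarrow0$,
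\begin{align*}
sP_Tf(y_s)&\le\log\big(1+P_T(\e^{sf}-1)(x)\big)+\tfrac12s^2H|w|^2+o(s^2)\\
&=sP_Tf(x)+\tfrac12s^2\big\{P_Tf^2-(P_Tf)^2\big\}(x)+\tfrac12s^2H|w|^2+o(s^2).
\end{align*}
The left-hand side is $sP_Tf(x)+s^2H|w|^2+o(s^2)$. Hence $H|w|^2\le\{P_Tf^2-(P_Tf)^2\}(x)$, which is (3).

\subsection{Proof of (3) implying (1)}

Fix $x\in M$ and adapted coordinates $z$ at $x$. Let $\psi\ge0$ be a smooth nonincreasing function of $|z|$ which equals $1$ near $x$ and has arbitrarily small support. Then $N\psi=0$, and $\psi\in\C_D$ for $D=\{\psi>0\}$. We apply (3) to this pair, for which
\begin{equation}\label{Hexp}
H_{K(D)}(t,x)=\frac1{2t}+\frac{K(D)}2+O(t),\qquad t\downarrow0.
\end{equation}
By \eqref{Dy}, $P_s\psi(x)=1+o(s)$ and $P_s(\psi|z|^2)(x)=2ds+o(s)$. The first relation shows that at time $s$ the diffusion is dead, or outside a given neighbourhood of $x$, with probability $o(s)$. Combining it with the second, we see that for $g\in\B_b(M)$ and $a\ge0$,
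\begin{equation}\label{loc}
g\le a|z|^2+o(|z|^2)\ \text{at }x\quad\Longrightarrow\quad P_sg(x)\le2das+o(s).
\end{equation}

\begin{lem}\label{L3}
Assume $(3)$. Let $f\in C_0^\infty(M)$ satisfy $Nf=0$, $f(x)=0$ and $|\nn f|(x)=1$. Let $h$ be smooth near $x$, with $h(x)=1$ and with $h\ge|\nn f|^2$, $Nh\le0$ near $x$. Then
$$Lh(x)\ge-2K(x)-6d\,|\nn Lf|(x).$$
\end{lem}
\begin{proof}
Put $\alpha=Lf(x)$, $\beta=|\nn Lf|(x)$ and $g=Lf-\alpha$. Then $g^2\le\beta^2|z|^2+o(|z|^2)$ and $fg\le\beta|z|^2+o(|z|^2)$. All semigroup terms below are evaluated at $x$.

A variance is at most the mean square distance to any constant, so \eqref{loc} gives
$$P_s(Lf)^2-(P_sLf)^2\le P_sg^2+\alpha^2(1-P_s1)\le2d\beta^2s+o(s).$$
By (3), $|\nn P_sLf|\le\sqrt d\,\beta+o(1)$. Also by (3), $|\nn P_sLf|=O(s^{-1/2})$ uniformly near $x$, so we may differentiate the equality \eqref{Dy} for $f$ under the integral. This yields
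\begin{equation}\label{low}
|\nn P_tf|^2\ge1-2\sqrt d\,\beta t+o(t).
\end{equation}
Next, \eqref{Dy} and \eqref{loc} give $P_sf=\alpha s+o(s)$, $P_s(fg)\le2d\beta s+o(s)$ and
$$P_s|\nn f|^2\le P_s(\psi h)+o(s)\le1+sLh(x)+o(s).$$
Since $Lf^2=2|\nn f|^2+2\alpha f+2fg$, applying \eqref{Dy} to $f^2$ we obtain
\begin{equation}\label{up}
P_tf^2-(P_tf)^2\le2t+\big(Lh(x)+2d\beta\big)t^2+o(t^2).
\end{equation}
Inserting \eqref{Hexp}, \eqref{low} and \eqref{up} into (3) gives $-2\sqrt d\,\beta\le K(D)+\frac12Lh(x)+d\beta$. Now shrink $D$ to $x$.
\end{proof}

Let $x\notin\pp M$ and let $w\in T_xM$ be a unit vector. Take $f=\psi\,(\la w,z\ra+|z|^2\la\xi,z\ra)$, so that $\nn f(x)=w$ and $\Hess f(x)=0$. The cubic term contributes $(2d+4)\xi$ to $\nn Lf(x)$, so we can choose $\xi\in\R^d$ with $\nn Lf(x)=0$. For $h=|\nn f|^2$, Bochner's formula gives $Lh(x)=2\Ric_Z(w,w)$. Thus Lemma \ref{L3} proves \eqref{C} in the interior, and by continuity everywhere.

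Let $x\in\pp M$, and suppose that $\II(w,w)<0$ for a unit vector $w\in T_x\pp M$. Take $f=\psi\la w,z\ra$. Then $Nf=0$, and differentiating this identity along $\pp M$ gives $N|\nn f|^2=2\II(\nn f,\nn f)$. So $N|\nn f|^2\le-\delta$ near $x$ for some $\delta>0$. For every $n$, the function
$$h_n=|\nn f|^2+\delta z_d-nz_d^2$$
satisfies the hypotheses of Lemma \ref{L3}. But $Lh_n(x)=Lh_0(x)-2n\to-\infty$, a contradiction. Hence $\pp M$ is convex, and Theorem \ref{T} is proved.\qed

\section{Proof of Proposition \ref{P}}

(a) The argument of Subsection 2.2 also works with $\lambda\equiv1$, so it suffices to disprove (3). Give $\R^2\ni(z,w)$ the metric $\vv^{-1}\mathrm dz^2+\mathrm dw^2$, and let
$$L=\vv\pp_z^2+\pp_w^2-z\pp_z-\kappa(z)w\pp_w,$$
where $\kappa$ is smooth, bounded and equal to $1$ on $[1,\infty)$. Let $K$ be the least function satisfying \eqref{C}. It is continuous, and $K=-1$ on $\{z\ge1\}$. For $\delta\in(0,1)$ take $T=2$, $x=(\e,0)$, $D=\{0<\log z<1/\delta,\ |w|<1/\delta\}$ and
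$$\phi=\theta(\log z)(1-\delta^2w^2),\qquad\theta(s)=\big(\sqrt{s+\delta}-\sqrt\delta\big)(1-\delta s).$$
On $[0,1/\delta]$ we have $\theta\theta'\le1/2$ and $\theta^2\le1/\delta$. So for fixed $\delta$,
$$5|\nn\phi|^2-\phi L\phi=z\phi\phi_z+w\phi\phi_w+5\phi_w^2-\phi\phi_{ww}+O(\vv)\le\tfrac12+22\delta+O(\vv)$$
on $D$. Moreover $c_D(\phi)\ge0$ because $\phi|_{\pp D}=0$, and $\phi(x)\to1$ as $\delta\to0$. Thus the constant $H$ in (3), taken with $\lambda=1$, satisfies
\begin{equation}\label{small}
\limsup_{\delta\to0}\,\limsup_{\vv\to0}H\le\frac1{\e^4-1}+\frac18<0.144.
\end{equation}

Write the diffusion as $(z_t,w_t)$, and put $I(t)=\int_0^t\kappa(z_s)\dd s$, $m=\e^{-I(2)}$ and $Q=2\int_0^2\e^{2I(t)}\dd t$. Given the path $(z_t)$, the variable $w_2$ is Gaussian with mean $mw_0$ and variance $m^2Q$. Suppose that (3) holds with $\lambda=1$ for all $\vv,\delta,\kappa$. Applying it to $f=n\sin(w/n)$ and letting $n\to\infty$ gives $(\E m)^2\le H\,\E(m^2Q)$. As $\vv\to0$, we have $z_t\to\e^{1-t}$, and $m,Q$ converge boundedly to positive constants $m_0,Q_0$. By \eqref{small}, $1/Q_0<0.144$ for every $\kappa$. On the other hand, letting $\kappa$ decrease to $-\infty$ on $(0,1)$ makes $Q_0$ tend to $2\int_0^1\e^{2t}\dd t=\e^2-1$. Since $1/(\e^2-1)>0.156$, this is a contradiction.

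(b) Let $K\equiv-\vv$, so that (1) fails. Let $p_T$ be the heat kernel on $\R/2\pi\mathbb Z$ and $J(T)=\int(p_T')^2/p_T$. As $p_T$ is even, each of the sets $\{p_T'>0\}$ and $\{p_T'<0\}$ carries half of this integral. The Cauchy--Schwarz inequality on these sets gives
\begin{equation}\label{half}
|(P_Tf)'|^2\le\tfrac12J(T)P_Tf^2,\qquad f\ge0.
\end{equation}
Writing $p_T$ as a periodized Gaussian and using Cauchy--Schwarz again, we get $J(T)\le1/(2T)$. The Fourier series of $p_T$ shows that $J(T)\le C\e^{-2T}$ for $T\ge1$. We use the first bound when $2\vv T\le1$ and the second otherwise. For small $\vv$ they give
$$\tfrac12J(T)\le\frac{\vv}{\e^{2\vv T}-1},\qquad T>0.$$
The right-hand side is the first term of $H_{-\vv}$, and the second term is nonnegative. For $f\ge0$, the derivation of (4) at the start of Section 2 applies the gradient bound only to the nonnegative functions $f_s$. So \eqref{half} implies the inequality in (4) for all $f\ge0$, whatever the value of $\lambda\ge0$.\qed

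\end{document}
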